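\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Correlations at polynomial arguments]{A sharp local-to-global principle for correlations of multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klurman showed that the mean value of
\[f_1(P_1(n))\cdots f_m(P_m(n)),\]
for bounded multiplicative functions $f_j$ and integer polynomials $P_j$, is an Euler product up to an error of first order in the pretentious distance. We strengthen this in four ways. First, we obtain an error of second order in the distance, uniformly in the polynomials, and show that it is best possible. Second, we give a necessary and sufficient condition for the formula to hold uniformly over all sets of primes. Third, we extend the formula to functions which imitate Hecke characters. Fourth, we separate the Euler product of the polynomials without rational roots from any number of linear factors, with no hypothesis on the bounded multiplicative functions at those factors.
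\end{abstract}

\maketitle

\section{Introduction}

Write $\U$ for the closed unit disc. Given multiplicative functions $f_1,\dots,f_m:\mathbb{N}\to\U$ and non-constant polynomials $P_1,\dots,P_m\in\Z[X]$, one would like to know the mean value of
\[F(n)=f_1(P_1(n))\cdots f_m(P_m(n)).\]
Here $f_j(-n)=f_j(n)$ and $f_j(0)=0$. For two linear polynomials and non-pretentious functions, the expected cancellation was proved by Tao~\cite{Tao} with logarithmic weights, and recently in~\cite{OAI} without them. Far less is known for nonlinear polynomials; see~\cite{Ter}.

Recall the distance of Granville and Soundararajan~\cite{GS},
\[\D(f,g;y;x)^2=\sum_{y\le p\le x}\frac{1-\re f(p)\overline{g(p)}}{p}.\]
For a prime $p$ and $n\in\Z_p$ put
\[F_p(n)=\prod_{j\le m}f_j\big(p^{v_p(P_j(n))}\big),\qquad M_p=\int_{\Z_p}F_p(n)\,dn,\]
with $F_p(n)=0$ if some $P_j(n)$ vanishes. For two coprime polynomials $P$ and $Q$, the main theorem of Klurman~\cite[Theorem 1.3]{Klu} is the local-to-global formula
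\begin{multline}\label{old}
\frac1x\sum_{n\le x}f(P(n))g(Q(n))=\prod_{p\le x}M_p\\
+O\Big(\D_P(1,f;\log x;x)+\D_Q(1,g;\log x;x)+\frac1{\log\log x}\Big).
\end{multline}
In it
\[\D_P(1,f;y;x)^2=\D(1,f;y;x)^2+\frac1x\sum_{p^k\in N_P(x)}(1-\re f(p^k)),\]
and $N_P(x)$ consists of the $p^k$ with $p\ge x$ which exactly divide some $P(n)$ with $n\le x$.

The method has since been applied to triple correlations~\cite{Dar}, to linear forms in several variables~\cite{KM} and to binary quadratic forms~\cite{FKM}. For linear polynomials, Klurman, Mangerel and Ter\"av\"ainen~\cite[Theorem 4.1]{KMT} used the fundamental lemma of the sieve to work with the distance over $[x^\varepsilon,x]$; see also~\cite{Ren}. As far as we know, the error for general polynomials has remained of first order, and every function has been required to be close to a twisted Dirichlet character on the large primes.

\bigskip
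\noindent\textbf{1.1.\ The error term}. Throughout, $x\ge3$ is an integer and $d=\deg(P_1\cdots P_m)$. Let $R\in\Z[X]$ be a primitive squarefree polynomial with the same roots as $P_1\cdots P_m$. We measure the size of the perturbation by
\[\delta(y,x)^2=\sum_{y\le p\le x}(1-\re M_p),\qquad
\Lambda(x)=\frac1x\sum_{\substack{n\le x\\R(n)\ne0}}\ \sum_{\substack{p^k\Vert R(n)\\p^k>x}}|1-F_p(n)|.\]
Let $\Lambda_0(x)$ be the part of $\Lambda(x)$ with $p>x$. For fixed polynomials we have $\Lambda(x)=\Lambda_0(x)+O(1/\log x)$, because $R$ has $O_R(1)$ roots modulo each prime power.

\begin{theorem}\label{main}
Let $f_1,\dots,f_m:\mathbb{N}\to\U$ be multiplicative, and let the coefficients of the $P_j$ be at most $x^K$ in absolute value. Let $2d<y\le x$, and suppose that no prime $p\ge y$ divides the content of any $P_j$. Put $u=\log x/\log y$ and $\delta=\delta(y,x)$. Then
\begin{equation}\label{new}
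\frac1x\sum_{n\le x}F(n)=\prod_{p\le x}M_p+O_{d,K}\Big(\delta^2+\frac{\delta}{\sqrt u}+u^{-u/8}+\Lambda(x)+x^{-1/13}\Big).
\end{equation}
\end{theorem}

The polynomials may have common or repeated factors. To compare with~\eqref{old}, fix $P$ and $Q$ with $PQ$ squarefree and take $y=\log x$. For large $p$ we have $1-\re M_p\ll(2-\re f(p)-\re g(p))/p+p^{-2}$, so the error in~\eqref{new} is
\begin{multline*}
\ll\D(1,f;\log x;x)^2+\D(1,g;\log x;x)^2+\frac{\log\log x}{\log x}\\
+\frac1x\sum_{p^k\in N_P(x)}|1-f(p^k)|+\frac1x\sum_{p^k\in N_Q(x)}|1-g(p^k)|.
\end{multline*}
This implies~\eqref{old} by the Cauchy--Schwarz inequality. For real $f$ and $g$ it replaces $\D_P$ and $\D_Q$ by their squares. Apart from the constant $1/8$, none of the first four error terms in~\eqref{new} can be improved.

\begin{prop}\label{sharp}
\textup{(i)} Let $m=1$ and $P_1(n)=n$, and fix $0<\eta\le1$ and $u\ge2$. For every large $x$ there is an $f_1$ with $\Lambda(x)=0$ and $\delta(x^{1/u},x)\le\eta$ for which the error in~\eqref{new} is
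\[\gg\eta^2+\frac{\eta}{\sqrt u}+u^{-3u},\]
with an absolute implied constant.

\textup{(ii)} Let $m=1$, let $P_1$ be irreducible of degree $d\ge2$, and let $0<\eta\le1/d$. For every large $x$ there is an $f_1$ with $\delta(2,x)=0$ for which both $\Lambda(x)$ and the error in~\eqref{new} are $\asymp_{P_1}\eta$.
\end{prop}

There is also a bound without the parameter $y$, which holds for coefficients of any size. Write $\|\cdot\|_1$ for the norm of $L^1(\Z_p)$. For real functions, $\|1-F_p\|_1=1-M_p$.

\begin{theorem}\label{uniform}
For all primitive $P_1,\dots,P_m$ and all multiplicative $f_j:\mathbb{N}\to\U$,
\[\frac1x\sum_{n\le x}F(n)-\prod_{p\le x}M_p\ll_d\sum_{p\le x}\|1-F_p\|_1\exp\Big(-\frac{\log x}{20\log p}\Big)+\Lambda_0(x)+\frac1{\log x}.\]
\end{theorem}

For $P_1(n)=n$ and $P_2(n)=x-n$ we have $\Lambda_0(x)=0$. This case gives an explicit error term in Br\"udern's theorem~\cite{Bru} on sums of two multiplicative sets.

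\bigskip
\noindent\textbf{1.2.\ The range of the local-to-global principle}. For a set $S$ of primes let $F_S=\prod_{p\in S}F_p$. This is the product obtained on replacing $f_j(p^k)$ by $1$ for $p\notin S$.

\begin{theorem}\label{iff}
Fix the polynomials $P_j$ and the functions $f_j$. The formula
\begin{equation}\label{allS}
\frac1x\sum_{n\le x}F_S(n)=\prod_{p\le x,\ p\in S}M_p+o(1)
\end{equation}
holds as $x\to\infty$, uniformly in $S$, if and only if
\begin{equation}\label{crit}
\delta(\sqrt x,x)\to0\qquad\text{and}\qquad\Lambda(x)\to0.
\end{equation}
\end{theorem}

Condition~\eqref{crit} does not force the $f_j$ to be pretentious. It holds, for instance, whenever $\sup_k|1-f_j(p^k)|\to0$ as $p\to\infty$ for each $j$, however slowly.

\bigskip
\noindent\textbf{1.3.\ Correlations with Hecke characters}. The comparison functions in~\cite{Klu} are the $\chi(n)n^{it}$. In higher degree there are others. Let $f$ be completely multiplicative, with $f(p)=-1$ if $p\equiv1\pmod8$ and $2$ is not a fourth power modulo $p$, and with $f(p)=1$ otherwise. Then
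\begin{equation}\label{quartic}
f(256n^4+1)=1\qquad\text{for all }n\ge1,
\end{equation}
although $f$ is at infinite distance from every $\chi(n)n^{it}$, even on the primes which divide these values.

For each irreducible factor of $R$ choose a root $\alpha$ and a unitary idele class character $\psi_\alpha$ of $\Q(\alpha)$. For each place $p$ of $\Q$, including $\infty$, set
\[\Psi_p(n)=\prod_\alpha\prod_{v\mid p}\psi_{\alpha,v}(n-\alpha)\qquad(R(n)\ne0).\]
Since $n-\alpha=n(1-\alpha/n)$, there is a real $T$ such that $\Psi_\infty(n)=n^{-iT}+O(1/n)$ as $n\to+\infty$. Define $\widetilde M_p$, $\widetilde\delta$ and $\widetilde\Lambda$ as before, with $\widetilde F_p=F_p\overline{\Psi_p}$ in place of $F_p$.

\begin{theorem}\label{hecke}
Fix the $P_j$ and the $\psi_\alpha$. There is a $y_0$ such that, uniformly for $y_0\le y\le x$ and multiplicative $f_j:\mathbb{N}\to\U$,
\[\frac1x\sum_{n\le x}F(n)=\frac{x^{iT}}{1+iT}\prod_{p\le x}\widetilde M_p+O\Big(\widetilde\delta^{\,2}+\frac{\widetilde\delta}{\sqrt u}+u^{-u/8}+\widetilde\Lambda(x)+x^{-1/13}\Big),\]
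where $u=\log x/\log y$ and $\widetilde\delta=\widetilde\delta(y,x)$.
\end{theorem}

\bigskip
\noindent\textbf{1.4.\ Arbitrary functions at linear polynomials}. The results so far ask something of every function. The next one asks nothing of the functions attached to linear polynomials. Fix integer linear forms $L_i(n)=a_in+b_i$ with $a_i\ge1$, for $1\le i\le r$, and put
\[G(n)=g_1(L_1(n))\cdots g_r(L_r(n)).\]

\begin{theorem}\label{linear}
Fix $P_1,\dots,P_m$ without rational roots. There is a function $\varepsilon(w)$, tending to $0$ as $w\to\infty$, such that for $2\le w\le y\le x^{1/w}$ and all multiplicative $f_j,g_i:\mathbb{N}\to\U$,
\begin{multline*}
\frac1x\sum_{n\le x}G(n)F(n)=\Big(\prod_{w\le p\le x}M_p\Big)\,\frac1x\sum_{n\le x}G(n)\prod_{p<w}F_p(n)\\
+O\big(\delta(y,x)+\Lambda(x)+\varepsilon(w)\big).
\end{multline*}
The function $\varepsilon$ and the implied constant depend only on the $P_j$ and the $L_i$.
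\end{theorem}

The quantities $M_p$, $\delta$ and $\Lambda$ refer to $F$ alone. Thus the nonlinear polynomials contribute their Euler product whatever the behaviour of $G$ may be.

\begin{corollary}\label{vanish}
In the setting of Theorem~\ref{linear}, let the $f_j$ be fixed and satisfy~\eqref{crit}. Then $\sum_{n\le x}G(n)F(n)=o(x)$ in each of the following cases:

\textup{(i)} $\sum_p(1-\re M_p)=\infty$, and then uniformly in $g_1,\dots,g_r$;

\textup{(ii)} $G$ has mean value zero on every arithmetic progression.
\end{corollary}

For example, if $f(p^k)=\exp(i/\sqrt{\log\log3p})$, then for every $r$ and all multiplicative $g_i:\mathbb{N}\to\U$,
\[\sum_{n\le x}g_1(n+1)\cdots g_r(n+r)f(n^2+1)=o(x).\]
When $r=1$ we obtain an asymptotic formula for every fixed $g_1$. Indeed, Theorem~\ref{hecke} applies if $g_1$ is at finite distance from some $\chi(n)n^{it}$, and otherwise (ii) applies by Hal\'asz's theorem~\cite{Hal}. When $r=2$, hypothesis (ii) is proved in~\cite{OAI} for non-proportional forms and uniformly non-pretentious $g_1$. One cannot allow $L_1(n)=n^2+1$: the construction of~\cite[Lemma 2.1]{Klu} then makes the sum at least $(\frac12+o(1))x$ in modulus, for any unimodular $F$.

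\bigskip
\noindent\textbf{1.5.\ Methods and limitations}. As in~\cite{Klu}, and in R\'enyi's proof of Delange's theorem~\cite{Renyi}, we compare $F$ with the exponential of an additive function. As in~\cite{KMT}, the small primes are treated by the sieve. The gain in Theorem~\ref{main} comes from keeping the linear term of the exponential and evaluating it against the small primes.

For Theorem~\ref{linear} we dilate the linear forms. This device goes back to Daboussi and K\'atai~\cite{Kat}, and it underlies~\cite{Tao} and~\cite{OAI}. The last paper also uses composite dilations in order to stay at one scale. We combine dilation with a theorem of Erd\H{o}s~\cite{Erd} on sets of multiples, and with the fact that the dilates of a polynomial without rational roots are mostly coprime to one another.

We do not prove cancellation at a nonlinear polynomial for functions such as the Liouville function, which violate~\eqref{crit}. Nor do we decide whether the first three error terms in~\eqref{new} are optimal for a polynomial without rational roots. We give no rate for $\varepsilon(w)$.

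\section{Mean values at polynomial arguments}

Write $\E_x$ for the average over $1\le n\le x$, and $\E$ for the integral over $\prod_p\Z_p$. We use $F_{<y}$ and $F_{\ge y}$ for the products of the $F_p$ over the indicated primes.

A \emph{pattern of order $d$} is a family $\mathcal A$ of residue classes to prime power moduli with two properties. It contains at most $d$ classes to each modulus, and each of its classes modulo $p^{k+1}$, $k\ge1$, lies in one of its classes modulo $p^k$. We write $|\fa|$ for the modulus of a class $\fa$. The \emph{$p$-type} of $n\in\Z_p$ is the set of those $\fa\in\mathcal A$ which contain $n$ and whose modulus is a power of $p$.

\begin{lemma}\label{pattern}
There is a pattern of order $d$ such that, for all $p$ and $n\in\Z_p$:
\begin{enumerate}
\item the $p$-type of $n$ determines $v_p(n-\alpha)$ for every root $\alpha\in\overline{\Q}_p$ of $R$, and hence determines every $v_p(P_j(n))$;
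\item if $n$ lies in a class of the pattern modulo $p^k$, then $p^k\mid R(n)$;
\item if the $p$-type of $n$ is empty, then $v_p(P_j(n))$ is the valuation of the content of $P_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the classes $a\pmod{p^k}$ such that $v_p(a-\alpha)>k-1$ for some root $\alpha$. Each root gives at most one class to each modulus, so this is a pattern of order $d$.

An infinite type determines $n$. Suppose that $n$ and $n'$ have the same type, consisting of $k\ge0$ classes. Then $v_p(n-n')\ge k$, while $v_p(n-\alpha)\le k$ and $v_p(n'-\alpha)\le k$ for each root $\alpha$. The last two valuations are therefore equal, which proves (1).

By Gauss's lemma, a polynomial $P\in\Z[X]$ of content $c$ satisfies
\[v_p(P(n))=v_p(c)+\sum_{P(\alpha)=0}\max(0,v_p(n-\alpha)),\]
where the roots are counted with multiplicity. This gives (2) and (3).
\end{proof}

The next lemma is a form of the Kubilius model; compare~\cite[Chapter 3]{Ell} and~\cite{Gor}. We include the proof because we need uniformity in the pattern.

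\begin{lemma}\label{model}
Take a pattern of order $d$ and $y\ge2$. Let $\Phi(n)\in\U$ depend only on the $p$-types of $n$ for $p<y$. Let $I$ be an arithmetic progression of $N\ge1$ terms whose difference has no prime factor less than $y$, and put $v=\log N/\log y$. Then
\begin{equation}\label{kub}
\frac1N\sum_{n\in I}\Phi(n)=\E\Phi+O_d\big(v^{-v/5}+N^{-1/13}\big).
\end{equation}
In particular, put $\kappa=1/(20\log y)$, and let $\fa$ be any residue class whose modulus is at most $x$ and has no prime factor less than $y$. Then
\begin{equation}\label{kubap}
\E_x(1_\fa\Phi)=\frac{\E\Phi}{|\fa|}+O_d\Big(\frac1{|\fa|}\Big(\frac{|\fa|}x\Big)^{\kappa}\Big).
\end{equation}
\end{lemma}

\begin{proof}
After an affine change of variable we may take $I=\{1,\dots,N\}$, and we may assume that $v\ge2$.

We use the fundamental lemma of the sieve~\cite[Chapters 18--19]{Kou} in the following form. Suppose that $\rho(p)\le d$ classes modulo each $p<y$ are removed from an interval of length $X$. Then for $s\ge1$ the number of integers which remain is
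\[X\prod_{p<y}\Big(1-\frac{\rho(p)}p\Big)\big(1+O_d(s^{-s/2})\big)+O\Big(\sum_{e\le y^s}d^{\omega(e)}\Big).\]

Let $q(n)=\prod_{p<y}p^{k_p}$, where $k_p$ is the number of classes in the $p$-type of $n$. At most $d^{\omega(q)}$ systems of types have $q(n)=q$. The integers with a given system are the $n=a+q\ell$ for which $\ell$ avoids at most $d$ classes modulo each $p<y$. Apply the fundamental lemma with $s=v/2$ to each system with $q\le N^{1/4}$. The absolute differences between the frequencies of these systems in $I$ and their measures add up to $O(v^{-v/5}+N^{-1/5})$.

Both distributions have total mass $1$, so it remains to bound the measure of the set $\{q(n)>N^{1/4}\}$. For $0<\sigma\le1/3$ it is at most
\[N^{-\sigma/4}\,\E\, q(n)^\sigma\le N^{-\sigma/4}\exp\Big(d\sum_{p<y}\sum_{k\ge1}\frac{p^{k\sigma}-1}{p^k}\Big)\le N^{-\sigma/4}e^{O_d(y^\sigma)},\]
since $p^\sigma-1\le y^\sigma\log p/\log y$. If $v\le y^{1/3}$, choose $y^\sigma=v$ to get $O(v^{-v/5})$. Otherwise $y^{1/3}\log y<\log N$, and $\sigma=1/3$ gives $O(N^{-1/13})$. This proves~\eqref{kub}.

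Finally, $v^{-v/5}\ll e^{-v/20}=N^{-\kappa}$ and $\kappa<1/13$, so~\eqref{kubap} follows.
\end{proof}

From now on we use the pattern of Lemma~\ref{pattern}. Suppose that
\begin{equation}\label{local}
\text{$F_p(n)\in\U$ depends only on the $p$-type, and is $1$ on the empty type.}
\end{equation}
This holds for our $F_p$ when $p$ divides none of the contents. For a class $\fa$ of the pattern modulo $p^k$, let $\fa^\circ$ be the set of $n\in\fa$ which lie in no class of the pattern modulo $p^{k+1}$. Write $1+t(\fa)$ for the value of $F_p$ on $\fa^\circ$, with $t(\fa)=0$ if $\fa^\circ$ is empty. If $p>2d$, then $\fa^\circ$ has measure at least $1/(2|\fa|)$.

Put $c(\fa)=t(\fa)$ if $k=1$. If $k\ge2$, put $c(\fa)=t(\fa)-t(\fa')$, where $\fa'\supset\fa$ has modulus $p^{k-1}$. Define
\[\theta_p^z=\sum_{|\fa|=p^k\le z}c(\fa)1_\fa,\qquad\theta_p=\theta_p^x.\]
The sum telescopes. Thus $\theta^z_p(n)=t(\fa)$ for the smallest class $\fa$ in the sum which contains $n$, and $\theta^z_p(n)=0$ if there is none. In particular $|1+\theta_p|\le1$.

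Let $E_p$ be the union of the classes of the pattern modulo the least power of $p$ exceeding $x$. Then
\begin{equation}\label{deep}
F_p=1+\theta_p\ \text{ outside }E_p,\qquad \E_x1_{E_p}\le d/x,\qquad\E1_{E_p}\le d/x.
\end{equation}

We can now expand the contribution of the large primes to second order.

\begin{prop}\label{key}
Let $P_j$, $x$ and $y$ be as in Theorem~\ref{main}, and let $F_p$, $p\ge y$, be any functions satisfying~\eqref{local}. Put $h=\sum_{y\le p\le x}\theta_p$ and $\mu=\E h$. Then $\re\mu\le0$, and with constants depending on $d$ and $K$,
\begin{gather}
\E_x\big|F_{\ge y}-e^\mu(1+h-\mu)\big|\ll\delta^2+\delta u^{-1/2}+\Lambda(x)+x^{-1/2},\label{k1}\\
\prod_{y\le p\le x}M_p=e^\mu+O(\delta^2+\delta u^{-1/2}),\label{k2}\\
\E_x|h-\mu|\ll\delta+x^{-1/2}.\label{k3}
\end{gather}
\end{prop}

\begin{proof}
Unrestricted sums run over $y\le p\le x$ and over the classes belonging to these primes. We write $\E_x'$ for $\E_x$ with the roots of $R$ omitted from the sum.

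Since $|z-1|^2\le2(1-\re z)$ on $\U$, we have $\sum_p\E|F_p-1|^2\le2\delta^2$. The lower bound for the measure of $\fa^\circ$ then gives
\begin{equation}\label{coef}
\sum_\fa\frac{|t(\fa)|^2+|c(\fa)|^2}{|\fa|}\ll\delta^2.
\end{equation}
We have $|\theta_p^z|^2\le\sum_{|\fa|=p^k\le z}|t(\fa)|^21_\fa$, and $\E_x1_\fa\le2/|\fa|$ for $|\fa|\le x$. Hence
\begin{equation}\label{squares}
\sum_p\big(\E_x|\theta_p^z|^2+\E|\theta_p^z|^2\big)\ll\delta^2\qquad(z\le x).
\end{equation}

We first prove the Tur\'an--Kubilius inequality
\begin{equation}\label{TK}
\E_x'|h-\mu|^2\ll\delta^2.
\end{equation}
Write $h=h_1+h_2$ with $h_1=\sum_p\theta_p^{\sqrt x}$, and expand $\E_x|h_1-\E h_1|^2$ as a sum over pairs of primes. The diagonal is $O(\delta^2)$ by~\eqref{squares}. For classes to coprime moduli,
\[\E_x(1_\fa-|\fa|^{-1})(1_{\mathfrak b}-|\mathfrak b|^{-1})\ll1/x.\]
By~\eqref{coef}, the remaining terms are therefore
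\[\ll\frac1x\Big(\sum_{|\fa|\le\sqrt x}|c(\fa)|\Big)^2\ll\frac{\delta^2}x\sum_{|\fa|\le\sqrt x}|\fa|\ll\delta^2.\]
A prime contributes to $h_2(n)$ only if one of its powers exceeding $\sqrt x$ divides $R(n)$. As $R$ divides $P_1\cdots P_m$, we have $|R(n)|\le x^{O(1)}$ for $n\le x$. So there are $O(1)$ such primes when $R(n)\ne0$, and $\E_x'|h_2|^2\ll\delta^2$ by~\eqref{squares}. Also
\[|\E h_2|\le\sum_{\sqrt x<|\fa|\le x}\frac{|c(\fa)|}{|\fa|}\ll\delta\]
by~\eqref{coef} and Mertens' theorem. This proves~\eqref{TK}.

Next, \eqref{deep}, \eqref{squares} and the Cauchy--Schwarz inequality give
\begin{equation}\label{trunc}
\sum_p\Big(\E_x1_{E_p}|\theta_p|+\E1_{E_p}\big(|\theta_p|+|F_p-1|\big)\Big)\ll\delta\Big(\frac{\pi(x)}x\Big)^{1/2}\ll\frac\delta{\sqrt u}.
\end{equation}
We use the inequality $|\prod z_i-\prod z_i'|\le\sum|z_i-z_i'|$ for points of $\U$, and the bound $|e^z-1-z|\le|z|^2$ for $\re z\le0$. Comparing $M_p$ first with $1+\E\theta_p$ and then with $\exp(\E\theta_p)$, we obtain~\eqref{k2} from~\eqref{trunc} and~\eqref{squares}.

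In the same way, Lemma~\ref{pattern}(2) shows that if $R(n)\ne0$, then
\[|F_{\ge y}(n)-e^{h(n)}|\le\sum_{\substack{p^k\Vert R(n)\\p^k>x,\ p\ge y}}|1-F_p(n)|+\sum_p\big(1_{E_p}(n)|\theta_p(n)|+|\theta_p(n)|^2\big).\]
Both $h$ and $\mu$ lie in the half-plane $\re z\le0$, so Taylor's formula gives
\[|e^h-e^\mu(1+h-\mu)|\le|h-\mu|^2.\]
Together with~\eqref{squares}--\eqref{trunc}, this proves~\eqref{k1} and~\eqref{k3} with $\E_x'$ in place of $\E_x$.

There are at most $d$ integer roots of $R$, and they lie in every $E_p$. By~\eqref{trunc} and the trivial bound $\mu\ll\log\log(3x)$, they contribute $O(\delta u^{-1/2}+x^{-1/2})$ to either average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Multiplying by $F_{<y}$ and using~\eqref{k1}, we see that up to an admissible error $\E_xF$ equals
\begin{equation}\label{twoterms}
e^\mu\,\E_xF_{<y}+e^\mu\,\E_x\big(F_{<y}(h-\mu)\big).
\end{equation}
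By~\eqref{kub} and~\eqref{k2}, the first term is $\prod_{p\le x}M_p$ up to an admissible error.

In the second term write $h-\mu=\sum_{|\fa|\le x}c(\fa)(1_\fa-|\fa|^{-1})$, and apply~\eqref{kubap} to $\fa$ and to the class of modulus $1$. The main terms cancel. By~\eqref{coef}, what is left is
\[\ll\sum_{|\fa|\le x}\frac{|c(\fa)|}{|\fa|}\Big(\frac{|\fa|}x\Big)^\kappa\ll\delta\Big(\sum_{y\le p^k\le x}\frac1{p^k}\Big(\frac{p^k}x\Big)^{2\kappa}\Big)^{1/2}.\]
The prime powers up to $\sqrt x$ contribute $O(e^{-u/20}\log2u)$ to the last sum. Those which exceed $\sqrt x$ and lie in $(x/y^{j+1},x/y^j]$ contribute $O(e^{-j/10}/u)$, by Mertens' theorem. The sum is thus $O(1/u)$, and the second term of~\eqref{twoterms} is $O(\delta/\sqrt u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Removing the primes $p>x$ costs $O(\Lambda_0(x)+1/x)$. We then apply $\E_x-\E$ to the identity
\[\prod_{p\le x}F_p=1+\sum_{p\le x}(F_p-1)F_{<p}.\]
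By~\eqref{deep}, replacing every $F_p-1$ by $\theta_p$ costs $O(\pi(x)/x)$. Now use~\eqref{kubap} with $y=p$ and $\Phi=F_{<p}$. The remaining difference is
\[\ll\sum_{p\le x}\exp\Big(-\frac{\log x}{20\log p}\Big)\sum_{k\ge1}\frac{e^{k/20}}{p^k}\sum_{|\fa|=p^k}|c(\fa)|.\]
For $p>2d$ we have $\sum_{|\fa|=p}|c(\fa)|/p\le2\|1-F_p\|_1$. Since $|c(\fa)|\le2$, the terms with $k\ge2$ or $p\le2d$ contribute $\ll\sum_pp^{-2}\log p/\log x\ll1/\log x$.
\end{proof}

\section{Sharpness of the error term and of the hypotheses}

\begin{proof}[Proof of Proposition~\ref{sharp}]
In each example $f_1(p^k)$ does not depend on $k\ge1$, and it equals $1$ at the primes which are not mentioned.

(i) Put $y=x^{1/u}$. It is enough to attain each of the three terms separately.

First let $f_1(p)=e^{i\eta}$ for $\sqrt x<p\le x$, and put $\mu=(e^{i\eta}-1)\log2$. Then $\delta(y,x)\le\eta$ for large $x$. The mean value tends to $1+\mu$ and the Euler product to $e^\mu$. Their difference is $\gg\eta^2$.

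For the second term we may assume that $\phi=\eta\sqrt u\le1$, since otherwise the first term is larger. Let $f_1(p)=0$ for $\sqrt y\le p<y$, and let $f_1(p)=e^{i\phi}$ for $x/\sqrt y<p\le x$. Put
\[\mu=-(e^{i\phi}-1)\log\Big(1-\frac1{2u}\Big).\]
Then $\delta(y,x)^2\to-\re\mu<\eta^2$. Compare this function with the one obtained by taking $\phi=0$. If $n\le x$ has a prime factor $p>x/\sqrt y$, then $f_1(n/p)=1$. So the two mean values differ by $\mu+o(1)$, whereas the two Euler products differ by $\frac12(e^\mu-1)+o(1)$. One of the two errors is therefore $\gg|\mu|\gg\eta/\sqrt u$.

Lastly let $f_1(p)=1-t$ for $\sqrt y\le p<y$, where $0\le t\le1$. Then $\delta(y,x)=0$. The mean value is a polynomial in $t$ of degree less than $k=\lfloor2u\rfloor+1$, and the Euler product tends to $2^{-t}$. Take the $k$-th finite difference with step $1/k$. For some $t$ the error is at least
\[2^{-k}(1-2^{-1/k})^k-o(1)\ge(4k)^{-k}-o(1)\gg u^{-3u}.\]

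(ii) Let $\nu(n)$ be the number of primes $p>x$ dividing $P_1(n)$. For large $x$ and $n\le x$ we have $\nu(n)\le d$. We follow Chebyshev's argument. We have $\sum_{n\le x}\log|P_1(n)|=dx\log x+O(x)$, and by the prime ideal theorem the powers of the primes $p\le x$ account for $x\log x+O(x)$ of this. Hence $\E_x\nu\gg1$.

Take $f_1(p)=e^{i\eta}$ for $p>x$. The Euler product is $1$, while $\Lambda(x)\asymp\eta$ and $\operatorname{Im}\E_xF=\E_x\sin(\eta\nu)\gg\eta$. The error is also at most $\Lambda(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
Assume~\eqref{crit}. Then $\delta(x^{1/u},x)\to0$ for each fixed $u$. Passing from $F$ to $F_S$ increases neither $\delta$ nor $\Lambda$. So~\eqref{allS} follows from Theorem~\ref{main} on letting $x\to\infty$ and then $u\to\infty$.

Conversely, assume that~\eqref{allS} holds uniformly in $S$. We omit the boundedly many roots of $R$ from all averages. For large $x$ and $n\le x$, at most $2d$ primes $p\ge\sqrt x$ divide $R(n)$.

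If $S\subset(x,\infty)$, then $\E_x|F_S-1|^2\le2\E_x(1-\re F_S)=o(1)$. Choose such an $S$ at random, including each prime independently with probability $1/2$. For any $n$, a given prime factor $p>x$ of $R(n)$ is the only one chosen with probability at least $4^{-d}$. The expected value of $\E_x|F_S-1|$ is thus at least $4^{-d}\Lambda_0(x)$. It follows that $\Lambda_0(x)\to0$, and so $\Lambda(x)\to0$.

Now choose $S\subset[\sqrt x,x]$ at random, including each prime independently with probability $t$. Put $\mu=\sum_{\sqrt x\le p\le x}(M_p-1)$. Averaging~\eqref{allS} and using $M_p=1+O(1/p)$, we obtain
\[\E_x\prod_{\sqrt x\le p\le x}\big(1+t(F_p-1)\big)=e^{t\mu}+o(1)\qquad(0\le t\le1).\]
The left side is a polynomial in $t$ of degree less than $k=2d+1$. Taking the $k$-th finite difference with step $1/k$ gives $(e^{\mu/k}-1)^k=o(1)$. Since $|e^{\mu/k}|=\exp(-\delta(\sqrt x,x)^2/k)$, we conclude that $\delta(\sqrt x,x)\to0$.
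\end{proof}

\section{Twists by Hecke characters}

\begin{proof}[Proof of Theorem~\ref{hecke}]
Each $\psi_\alpha$ is trivial on $\Q(\alpha)^\times$, so $\Psi_\infty(n)\prod_{p<\infty}\Psi_p(n)=1$. Setting $\widetilde F_p=0$ at the roots of $R$, we get
\[F(n)=n^{iT}\prod_p\widetilde F_p(n)+O(1/n).\]

If all the characters are unramified above $p$, then $\Psi_p$ is a function of the $p$-type, by Lemma~\ref{pattern}(1). If moreover $p$ does not divide the leading coefficient of $R$, then $\Psi_p=1$ on the empty type. Thus $\widetilde F_p$ satisfies~\eqref{local} for $p\ge y_0$, and Proposition~\ref{key} applies.

At each of the finitely many other primes, choose $b\ge1$ such that every $\psi_{\alpha,v}$ with $v\mid p$ is trivial on $1+p^b\mathcal O_v$. Enlarge the pattern by all classes modulo $p,\dots,p^b$, and by all subclasses modulo $p^{k+1},\dots,p^{k+b}$ of its classes modulo $p^k$. The order remains bounded. If the old type of $n$ has $k$ classes, then $v_p(n-\alpha)\le k$ for every root, and the new type determines $n$ modulo $p^{k+b}$. It therefore determines $\Psi_p(n)$. So Lemma~\ref{model} applies to $\Phi=\widetilde F_{<y}$.

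Apply partial summation to~\eqref{kub} on $[x^{5/6},x]$, and to~\eqref{kubap} on $[|\fa|,x]$, bounding the initial terms trivially. This gives
\begin{align*}
\E_x(n^{iT}\Phi)&=\frac{x^{iT}}{1+iT}\,\E\Phi+O(u^{-u/8}+x^{-1/13}),\\
\E_x(n^{iT}1_\fa\Phi)&=\frac{x^{iT}}{1+iT}\,\frac{\E\Phi}{|\fa|}+O\Big(\frac1{|\fa|}\Big(\frac{|\fa|}x\Big)^\kappa\Big).
\end{align*}
Now multiply by $n^{iT}\Phi$, use~\eqref{k1}, and estimate the two terms of~\eqref{twoterms} as before, with these formulae in place of~\eqref{kub} and~\eqref{kubap}.
\end{proof}

We now verify~\eqref{quartic}. Put $a=4n$. Every prime $p\mid a^4+1$ satisfies $p\equiv1\pmod8$ and $(a^3-a)^2\equiv2\pmod p$. Hence $f(p)=\big(\frac{a^3-a}p\big)$. By quadratic reciprocity,
\[f(a^4+1)=\Big(\frac a{a^4+1}\Big)\Big(\frac{a^2-1}{a^4+1}\Big)=\Big(\frac2{a^2-1}\Big)=1,\]
since $a^2-1\equiv7\pmod8$.

On the other hand, $\Q(\zeta_8,2^{1/4})$ is not abelian over $\Q$. By Chebotarev's theorem, $f(p)$ takes both signs equally often in every reduced residue class contained in $1\pmod8$. So $f$ imitates no $\chi(n)n^{it}$ on these primes. The relevant character in Theorem~\ref{hecke} is that of the quadratic extension $\Q(\zeta_8,2^{1/4})/\Q(\zeta_8)$.

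\section{Correlations with arbitrary functions at linear polynomials}

In this section $R$ has no rational roots, and implied constants may depend on the $P_j$ and the $L_i$. We need the following result from~\cite{Erd}.

\begin{theorem}\label{erdos}\textup{\textbf{[Erd\H{o}s]}}
Let $\beta(H)$ be the density of the integers which have a divisor in $(H,2H]$. Then $\beta(H)\to0$ as $H\to\infty$.
\end{theorem}

The main step is to show that $G$ is nearly independent of the prime factors of the $P_j(n)$ in $[w,y)$.

\begin{prop}\label{indep}
For every $\varepsilon>0$ there is a $w_0$, depending only on $\varepsilon$ and the polynomials, with the following property. Let $w_0\le w\le y\le x^{1/w}$. Let $U(n)\in\U$ be a function of the valuations $v_p(P_j(n))$ with $p<w$. Let $\Phi(n)\in\U$ be a function of those with $w\le p<y$, and suppose that $\E\Phi=0$. Then
\[|\E_x(GU\Phi)|\le\varepsilon\]
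for all multiplicative $g_1,\dots,g_r:\mathbb{N}\to\U$.
\end{prop}

\begin{proof}
The average is an affine function of each single value $g_i(p^k)$, and it involves only finitely many of them. We may move these values to the unit circle one at a time without decreasing its modulus. So we assume that $|g_i(n)|=1$ for $n\ne0$.

Put $W=U\Phi\,1_{[1,x]}$. We choose a large number $z>\max a_i$, then a large integer $H$, and then $w_0$. Note that $x\ge w^w$.

\medskip
\noindent\emph{Step 1: dilation.} Let $\mathcal T$ be the set of integers in $(H,2H]$ with no prime factor up to $z$. For $H$ large in terms of $z$ we have $|\mathcal T|\gg H/\log z$. Let $q$ be the least common multiple of the integers in $(H,2H]$, and put
\[\mathcal E=\{(t,s):\ t\in\mathcal T,\ 1\le s\le q,\ t\mid s\},\qquad X=\lceil2Hx/q\rceil.\]
Then $|\mathcal E|\le q$. To $e=(t,s)\in\mathcal E$ attach the integer linear form $\phi_e(\ell)=(q\ell+s)/t$. For a fixed $t$, each $n\in[1,x]$ equals $\phi_e(\ell)$ for exactly one pair $(s,\ell)$, and then $0\le\ell<X$. Hence
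\begin{equation}\label{dilate}
|\mathcal T|\sum_nG(n)W(n)=\sum_{0\le\ell<X}\ \sum_{e\in\mathcal E}G(\phi_e(\ell))W(\phi_e(\ell)).
\end{equation}

Put $\tau_i(e)=a_is+b_it$, so that $tL_i(\phi_e(\ell))=a_iq\ell+\tau_i(e)$. If $t$ is coprime to every $L_i(\phi_e(\ell))$, then
\begin{equation}\label{mult}
G(\phi_e(\ell))=\gamma_e\prod_{i\le r}g_i(a_iq\ell+\tau_i(e)),\qquad\gamma_e=\prod_{i\le r}\overline{g_i(t)}.
\end{equation}
The number of pairs $(t,n)\in\mathcal T\times[1,x]$ for which coprimality fails is
\[\ll\sum_{z<p\le2H}\frac Hp\cdot\frac xp\ll\frac{Hx}z.\]

\medskip
\noindent\emph{Step 2: few values of the $g_i$ occur.} Let $\mathcal V$ be the set of all the $\tau_i(e)$, and put $k=|\mathcal V|$. Each $\tau_i(e)$ is $O(q)$ and has a divisor in $(H,2H]$. The latter property is periodic modulo $q$, so
\begin{equation}\label{few}
k\ll\beta(H)q.
\end{equation}
By Theorem~\ref{erdos} we may assume that $2kd^2\le q$.

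For an $r$-tuple $\xi=(\xi_1,\dots,\xi_r)$ of functions on $\mathcal V$ define
\[Z_\xi(\ell)=\sum_{e\in\mathcal E}\gamma_eW(\phi_e(\ell))\prod_{i\le r}\xi_i(\tau_i(e)).\]
After we insert~\eqref{mult}, the inner sum of~\eqref{dilate} becomes $Z_\xi(\ell)$ with $\xi_i(\tau)=g_i(a_iq\ell+\tau)$. The sum $Z_\xi(\ell)$ is linear in each $\xi_i$. Splitting each $\xi_i$ into its real and imaginary parts and using convexity, we find that
\begin{equation}\label{reduce}
|\mathcal T|\Big|\sum_nG(n)W(n)\Big|\le2^r\sum_{0\le\ell<X}\max_{\xi\in\Xi}|Z_\xi(\ell)|+O(Hx/z).
\end{equation}
Here $\Xi$ is the set of the $2^{rk}$ tuples of $\pm1$-valued functions on $\mathcal V$. Neither $\Xi$ nor $\gamma_e$ depends on $\ell$.

\medskip
\noindent\emph{Step 3: correlations of the dilates.} Call $e=(t,s)$ and $e'=(t',s')$ \emph{linked} if $R\circ\phi_e$ and $R\circ\phi_{e'}$ have a common complex root. This means that
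\[t\alpha-s=t'\alpha'-s'\]
for some roots $\alpha,\alpha'$ of $R$. As $\alpha'\notin\Q$, the triple $(e,\alpha,\alpha')$ determines $e'$. So each $e$ is linked to at most $d^2$ elements of $\mathcal E$, including itself.

Suppose that $e_1$ is linked to none of $e_2,\dots,e_{2k}$, and let each $W_i$ be $W$ or $\overline W$. We claim that
\begin{equation}\label{isolated}
\frac1X\sum_{0\le\ell<X}\ \prod_{i\le2k}W_i(\phi_{e_i}(\ell))\to0\qquad(w\to\infty),
\end{equation}
for fixed $z$ and $H$, uniformly in $x$, $y$, $U$ and $\Phi$.

The cutoffs $1_{[1,x]}$ restrict $\ell$ to an interval $I$. We may assume that $|I|\ge\sqrt x$, and then $\log|I|/\log y\ge w/2$. On $I$ the summand is a function of the valuations of the fixed polynomials $P_j\circ\phi_e$ at the primes $p<y$. By Lemmas~\ref{pattern} and~\ref{model}, its average over $I$ differs by $o(1)$ from the integral of that function over $\prod_p\Z_p$.

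Take $w$ larger than $q$, than the contents of the $P_j$, and than the absolute values of the resultants of $R\circ\phi_e$ and $R\circ\phi_{e'}$ for all unlinked pairs. For $p\ge w$ and a random $\ell\in\Z_p$ consider the vectors
\[A_p=\big(v_p(P_j(\phi_{e_1}(\ell)))\big)_j,\qquad B_p=\big(v_p(P_j(\phi_{e_i}(\ell)))\big)_{j,\ i\ge2}.\]
Each is non-zero with probability $O_H(1/p)$. They are never both non-zero, since $p$ divides none of the resultants. So their joint law differs from the product of their laws by $O_H(p^{-2})$ in total variation.

Different primes are independent. At a cost of $O_H(1/w)$ in the integral, we may therefore suppose that $(A_p)_{w\le p<y}$ is independent of all the $B_p$ and of all the valuations at primes below $w$. The factor $\Phi(\phi_{e_1}(\ell))$ is then independent of all the other factors. Its mean is $\E\Phi=0$, because $\phi_{e_1}$ preserves the measure on $\Z_p$ for $p\nmid q$. This proves~\eqref{isolated}.

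\medskip
\noindent\emph{Step 4: a high moment.} Fix $\xi\in\Xi$ and expand $|Z_\xi(\ell)|^{2k}$ as a sum over $(e_1,\dots,e_{2k})\in\mathcal E^{2k}$. Join two distinct indices if the corresponding elements are linked. By~\eqref{isolated}, the tuples with an isolated index contribute at most $1$ in total to the average over $\ell$, once $w_0$ is large enough.

In every other tuple the graph has $j\le k$ components. We can specify such a tuple by a rooted spanning forest. Choose the $j$ roots and their elements, and then choose for each other index a parent and an element linked to that of the parent. The number of these tuples is thus at most
\[\sum_{j\le k}\binom{2k}jq^j(2kd^2)^{2k-j}\le(8kd^2q)^k.\]
By H\"older's inequality and~\eqref{few},
\begin{align*}
\frac1X\sum_{0\le\ell<X}\max_{\xi\in\Xi}|Z_\xi(\ell)|
&\le\Big(\sum_{\xi\in\Xi}\frac1X\sum_{0\le\ell<X}|Z_\xi(\ell)|^{2k}\Big)^{1/(2k)}\\
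&\le\big(2^{rk+1}(8kd^2q)^k\big)^{1/(2k)}\ll q\sqrt{\beta(H)}.
\end{align*}
Insert this in~\eqref{reduce}. Since $Xq\ll Hx$ and $|\mathcal T|\gg H/\log z$, we obtain
\[|\E_x(GU\Phi)|\ll\Big(\sqrt{\beta(H)}+\frac1z\Big)\log z.\]
The implied constant does not depend on $z$ or $H$. Choosing first $z$ and then $H$ large enough completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
We may assume that $w$ is large and that $\delta(y,x)\le1$. Proposition~\ref{key} then gives
\[\E_x\Big|F_{\ge y}-\prod_{y\le p\le x}M_p\Big|\ll\delta(y,x)+\Lambda(x)+x^{-1/2}.\]
So we may replace $F_{\ge y}$ by $\prod_{y\le p\le x}M_p$. It remains to apply Proposition~\ref{indep} with
\[U=F_{<w},\qquad\Phi=\frac12\Big(\prod_{w\le p<y}F_p-\prod_{w\le p<y}M_p\Big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{vanish}]
Fix $w$ and take $y=x^{1/w}$ in Theorem~\ref{linear}. By~\eqref{crit}, the error is $O(\varepsilon(w))+o(1)$.

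In case (i) the main term tends to $0$, because $|M_p|^2=1-2(1-\re M_p)+O(p^{-2})$. In case (ii) it also tends to $0$. Indeed, by Lemma~\ref{pattern}, $F_{<w}$ agrees with a $\U$-valued periodic function outside a periodic set of arbitrarily small density. Letting $w\to\infty$ proves the corollary.
\end{proof}

\begin{thebibliography}{KMT23}

\bibitem[Br\"u09]{Bru}
J.~Br\"udern.
\newblock Binary additive problems and the circle method, multiplicative sequences and convergent sieves.
\newblock In {\em Analytic number theory}, pages 91--132. Cambridge Univ. Press, 2009.

\bibitem[Dar17]{Dar}
P.~Darbar.
\newblock Triple correlations of multiplicative functions.
\newblock {\em Acta Arith.}, 180:63--88, 2017.

\bibitem[Ell79]{Ell}
P.~D. T.~A. Elliott.
\newblock {\em Probabilistic number theory I: Mean-value theorems}.
\newblock Springer, 1979.

\bibitem[Erd35]{Erd}
P.~Erd\H{o}s.
\newblock Note on sequences of integers no one of which is divisible by any other.
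\newblock {\em J. London Math. Soc.}, 10:126--128, 1935.

\bibitem[FKM25]{FKM}
N.~Frantzikinakis, O.~Klurman and J.~Moreira.
\newblock Partition regularity of Pythagorean pairs.
\newblock {\em Forum Math. Pi}, 13, 2025.

\bibitem[Gor26]{Gor}
O.~Gorodetsky.
\newblock A Kubilius model for sieve-theoretic sequences.
\newblock arXiv:2608.14190.

\bibitem[GS07]{GS}
A.~Granville and K.~Soundararajan.
\newblock Large character sums: pretentious characters and the P\'olya--Vinogradov theorem.
\newblock {\em J. Amer. Math. Soc.}, 20:357--384, 2007.

\bibitem[Hal68]{Hal}
G.~Hal\'asz.
\newblock \"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 19:365--403, 1968.

\bibitem[K\'at86]{Kat}
I.~K\'atai.
\newblock A remark on a theorem of H.~Daboussi.
\newblock {\em Acta Math. Hungar.}, 47:223--225, 1986.

\bibitem[Klu17]{Klu}
O.~Klurman.
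\newblock Correlations of multiplicative functions and applications.
\newblock {\em Compos. Math.}, 153:1622--1657, 2017. arXiv:1603.08453.

\bibitem[KM17]{KM}
O.~Klurman and A.~P. Mangerel.
\newblock Effective asymptotic formulae for multilinear averages of multiplicative functions.
\newblock arXiv:1708.03176.

\bibitem[KMT23]{KMT}
O.~Klurman, A.~P. Mangerel and J.~Ter\"av\"ainen.
\newblock On Elliott's conjecture and applications.
\newblock arXiv:2304.05344.

\bibitem[Kou19]{Kou}
D.~Koukoulopoulos.
\newblock {\em The distribution of prime numbers}.
\newblock Graduate Studies in Mathematics 203. Amer. Math. Soc., 2019.

\bibitem[Ope26]{OAI}
OpenAI.
\newblock Ordinary two-point correlations of multiplicative functions.
\newblock Preprint, September 2026, github.com/openai/math.

\bibitem[Ren26]{Ren}
T.~Renard.
\newblock Truncated pretentious distances of multiplicative arithmetic functions.
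\newblock arXiv:2609.37332.

\bibitem[R\'en65]{Renyi}
A.~R\'enyi.
\newblock A new proof of a theorem of Delange.
\newblock {\em Publ. Math. Debrecen}, 12:323--329, 1965.

\bibitem[Tao16]{Tao}
T.~Tao.
\newblock The logarithmically averaged Chowla and Elliott conjectures for two-point correlations.
\newblock {\em Forum Math. Pi}, 4:e8, 2016.

\bibitem[Ter20]{Ter}
J.~Ter\"av\"ainen.
\newblock On the Liouville function at polynomial arguments.
\newblock arXiv:2010.07924.

\end{thebibliography}
\end{document}
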